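# The cohomology of biquotients via a Clifford product on the Koszul complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected Lie group and $U$ a closed, connected subgroup of $G\times G$. We compute the Borel cohomology ring of the two-sided $U$-action on $G$ over every commutative ring in which the torsion primes of $U$ are units. Neither $2$ nor the torsion primes of $G$ need be inverted. The answer is the cohomology of a Koszul complex whose exterior product is deformed to a Clifford product by a quadratic form read off from one Steenrod square. In particular, this gives the integral cohomology ring of every biquotient by a torus. We also show that no Koszul description survives if the remaining hypothesis is dropped.

---

A closed subgroup $U$ of the square of a Lie group $G$ acts on $G$ by $(a,b)\cdot g=agb^{-1}$. If the action is free, its orbit space is a manifold, called a *biquotient*, whose cohomology is the Borel cohomology $H_U^*(G)$. For $U=K\times H$, the expected description of this ring goes back to Cartan's work on real cohomology [Car51]:

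$$H^*_{K\times H}(G;k)\cong \operatorname{Tor}_{H^*(BG;k)}\big(H^*(BK;k),H^*(BH;k)\big).\tag{0.1}$$

Suppose the groups are connected and $k$ is a principal ideal domain in which their torsion primes are units. Munkholm [Mu74] proved (0.1) additively; see also [Ba68, GM74]. If $2$ is a unit as well, (0.1) holds as an isomorphism of rings, by Franz [Fr19a] for homogeneous spaces and Carlson [Ca25] in general. According to [Ca23], this is also in Huebschmann's unpublished habilitation [Hu83], which we have not seen. Horel [Ho24] obtains multiplicative collapse over $\mathbb F_p$ under a surjectivity hypothesis. At the torsion primes of $G$, the cohomology of $G$ itself has been studied through $G/T$ by Kac [Kac85] and by Duan and Zhao [DZ07, Du15].

The hypotheses cannot simply be deleted. Baum [Ba68] observed that (0.1) gives the wrong product on $\mathrm{PU}(2)$ over $\mathbb F_2$. For $K=H=1$ and $k=\mathbb F_p$, with $p$ an odd torsion prime of $G$, the right side is infinite-dimensional. We find the formula that replaces (0.1) in both situations.

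Fix a subring $k_0\subseteq\mathbb Q$ and a commutative $k_0$-algebra $k$. Coefficients lie in $k_0$ unless indicated. For a class $x$ of even degree, let $\theta x=\mathrm{Sq}^{|x|-2}x$. Suppose $A=k_0[x_i]$ and $R=k_0[y_a]$ are evenly graded polynomial rings with such an operation (Definition 1.2), and $\rho',\rho''\colon A\to R$ are ring maps respecting it. Choose $\hat x_i\in A$ and $\hat y_a\in R$ reducing modulo $2$ to $\theta x_i$ and $\theta y_a$, and put

$$r_i=\rho'x_i-\rho''x_i,\qquad \Gamma(f,g)=\sum_a \hat y_a\frac{\partial f}{\partial y_a}\frac{\partial g}{\partial y_a}.$$

Let $\mathrm{Cl}(\rho',\rho'')$ be the differential graded $R$-algebra on generators $u_i$ of degree $|x_i|-1$, with

$$du_i=r_i,\qquad u_iu_j+u_ju_i=\Gamma(r_i,r_j)\quad(i\ne j),\qquad u_i^2=\tfrac12\big(\Gamma(r_i,r_i)-\rho'\hat x_i+\rho''\hat x_i\big).\tag{0.2}$$

The last expression in parentheses is divisible by $2$ in $R$. As a complex, this algebra is the Koszul complex on the $r_i$.

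**Theorem 0.3.** *Let $G$ be a connected Lie group and $U\le G\times G$ a closed, connected subgroup. Suppose the torsion primes of $G$ and $U$ are units in $k_0$, and let $\rho',\rho''\colon H^*BG\to H^*BU$ be induced by the projections. Then there is an isomorphism of graded $H^*(BU;k)$-algebras*

$$H_U^*(G;k)\cong H^*\big(k\otimes \mathrm{Cl}(\rho',\rho'')\big).$$

If $2$ is a unit of $k_0$, all the $\hat x_i$ and $\hat y_a$ may be taken to be zero, and we recover the ring isomorphism (0.1).

To remove the hypothesis on $G$, we replace $H^*BG$ by another ring. We may take $G$ compact, with maximal torus $T$ and Weyl group $W$. Let $S_T$ be the symmetric algebra of the $H^*BT$-module $H_T^*(G/T)$, with its two units identified, and let $S_G=S_T^W$. The two $U$-actions on $G/T$ similarly give rings $S'=H^*BU[z']$ and $S''=H^*BU[z'']$, each with $|W|-1$ new variables. We will show that $S_G$ is polynomial for every $G$, even over $\mathbb Z$, and write down an operation $\theta$ on all these rings.

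**Theorem 0.4.** *Assume only that the torsion primes of $U$ are units in $k_0$. For the natural maps $\rho',\rho''\colon S_G\to S'\otimes_{H^*BU}S''$, there is an isomorphism of graded $H^*(BU;k)$-algebras*

$$H_U^*(G;k)\cong H^*\big(k\otimes \mathrm{Cl}(\rho',\rho'')/(z')\big).$$

There is a more economical statement when one factor is a torus. It covers homogeneous spaces, by taking $H=1$.

**Theorem 0.5.** *Let $G$ be any compact, connected Lie group, $H\le T$ a subtorus, and $K$ a closed, connected subgroup whose torsion primes are units in $k_0$. Then*

$$H_K^*(G/H;k)\cong \operatorname{Tor}_{H^*(BT;k)}\big(H^*(BH;k),H_K^*(G/T;k)\big)$$

*as rings, for the Clifford product of Definition 2.3 on the right. If $2$ is a unit of $k$, one may use the ordinary product.*

For $K=H=1$, the additive part recovers the results of Kac and of Duan and Zhao without using the classification. The one hypothesis left in Theorem 0.4 is necessary for every group and at every prime.

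**Theorem 0.6.** *Let $p$ be a torsion prime of a compact, connected Lie group $K$. There is a biquotient $K\backslash \mathrm{SU}(N)/\mathrm{SU}(m)$ whose cohomology over $\mathbb Z_{(p)}$ is not, even additively, that of a Koszul complex over an evenly graded polynomial ring.*

The closest precedent for (0.2) is Franz's twisted product for smooth toric varieties [Fr19b]. When all generators have degree $2$, our structure constants reduce to his. Like him, we find them by bounding $\smile_1$-products. The main step is to identify the bounding terms through a biderivation defined by $\smile_2$. For Theorem 0.4, we also enlarge $BG$ to a space with polynomial cohomology. Unlike [Ca25], we do not assert that our isomorphisms are natural in the groups.

**Outline.** Section 1 fixes conventions and states the results we use. Section 2 develops the algebra of Clifford products, and Section 3 constructs the biderivation. In Section 4 we compute the cohomology ring of a general class of homotopy pullbacks and deduce Theorem 0.3. Section 5 treats arbitrary $G$, and Section 6 shows the need for the hypothesis on $U$. Section 7 gives examples. The appendix proves a formality statement used in Sections 3 and 4.

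## 1. Even rings, even spaces, and bar constructions

**Notation 1.1.** An *even ring* is a connected, commutative graded $k_0$-algebra concentrated in even degrees and free of finite rank in each. Lists of variables or relations are homogeneous of positive degree. They may be infinite, but have finitely many terms in each degree.

A sequence $(r_i)$ in $A$ is *regular* if its Koszul complex resolves $A/(r_i)$. In that case, for new variables $s_l$ and elements $p_l\in A$ of the same degrees, $(r_i,\,s_l-p_l)$ is regular in $A[s]$ and has the same quotient.

A space is *even* if it is simply connected and its $k_0$-homology is concentrated in even degrees and free of finite rank in each. It is *polynomial* if, moreover, its cohomology is a polynomial ring. A fibration with even base and fiber satisfies the Leray–Hirsch theorem. Its total space is even, and is polynomial if the base and fiber are.

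The torsion primes of a connected Lie group $G$ are those of $H^*(G;\mathbb Z)$, or equivalently those of $H^*(BG;\mathbb Z)$. If they are units, $BG$ is polynomial [Bo61].

**Definition 1.2.** An *Sq-ring* is an even ring $A$ with $k_0$-linear maps $\theta\colon A^n\to(A/2A)^{2n-2}$ satisfying

$$\theta(ab)=a^2\theta b+b^2\theta a.$$

An *Sq-map* is a graded algebra map commuting with $\theta$.

On a polynomial ring, $\theta$ may be prescribed freely on generators, and then $\theta f=\sum_a(\partial_af)^2\theta y_a$. Tensor products inherit $\theta$ from their factors. By the Cartan formula, the cohomology of an even space is an Sq-ring, with $\theta x=\mathrm{Sq}^{|x|-2}x$. If $2$ is a unit, this structure is vacuous.

**Theorem 1.3** (Wilson [Wi73, §3]). *For $m\in\mathbb Z$, the base component $Q_m$ of the $2m$-th space in the $\Omega$-spectrum for $MU\otimes k_0$ is polynomial.*

The homotopy groups of $Q_m$ are free of finite rank and lie in even degrees. For $m>0$, the space is $(2m-1)$-connected, and its fundamental class belongs to a set of polynomial generators. By obstruction theory, every degree-$2m$ class on an even space is pulled back from this one.

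**Lemma 1.4.** *Let $A\subseteq B$ be even rings. If $B$ is polynomial and free of finite rank over $A$, then $A$ is polynomial.*

*Proof.* First tensor with a field. If $B$ is finitely generated, this is the descent of regularity along a faithfully flat map.

In general, $B/A^+B$ is finite-dimensional, so all but finitely many polynomial generators of $B$ can be chosen in $A$. Let $N$ be the ring they generate. As an $N$-summand of $B$, the module $A$ is free over $N$. The finitely generated case applies to $A/N^+A\subseteq B/N^+B$. Hence $A/N^+A$ is polynomial, and so is $A$.

Now return to $k_0$. The Poincaré series of a polynomial ring determines the degrees of its generators. So in each degree, $A^+/(A^+)^2$ has the same dimension over $\mathbb Q$ as over every residue field, and is therefore free. Lifting a basis gives a surjection onto $A$ from a polynomial ring with the same Poincaré series. ∎

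**Discussion 1.5.** For a pointed, path-connected space $X$, let $C^*X$ denote the normalized cochains on the singular simplices with all vertices at the basepoint. The surjection operad $\mathscr X$ acts naturally on $C^*X$, and each $\mathscr X(n)$ is acyclic in positive degrees. The sequences having no subsequence $i,j,i,j$ span a suboperad $\mathscr H$, whose homology is the Gerstenhaber operad [MS03, BF04].

A *homotopy Gerstenhaber algebra* (HGA) is an $\mathscr H$-algebra with a unit adjoined. A commutative differential graded algebra (DGA) is an HGA on which the operations of positive degree vanish. The bar construction $\mathbf BA$ of an HGA is naturally a DG Hopf algebra, whose product we write $*$. For $a$ and $b$ of even degree,

$$[a]*[b]=[a|b]-[b|a]+[a\circ b],$$

where $a\circ b$ is $a\smile_1b$ up to a universal sign. If $A$ is commutative, $*$ is the shuffle product.

For maps $A'\xleftarrow{f'}A\xrightarrow{f''}A''$, we use the signs of [Ca25] on the two-sided bar construction $\mathbf B(A',A,A'')=A'\otimes\mathbf BA\otimes A''$. In particular,

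$$d[a]=-[da]+f'(a)[\,]-[\,]f''(a).$$

**Theorem 1.6** (Carlson–Franz [Ca25, Appendix A]). *For a span of connected HGAs, $\mathbf B(A',A,A'')$ has a product which is a cochain map and is natural in maps of spans. If $A'$ and $A''$ are commutative, it is the product of the tensor product of algebras $A'\otimes\mathbf BA\otimes A''$. On $\mathbf B(k_0,k_0,A'')=A''$ it is the given product.*

The last two statements are read off from their explicit formula. We need the product only for commutative $A'$, where it is essentially that of Kadeishvili and Saneblidze [KS05].

**Proposition 1.7.** *Let $X$ be a polynomial space and $R=H^*X$. There are a connected, torsion-free HGA $M$ and surjective HGA quasi-isomorphisms*

$$R\xleftarrow{\ f\ }M\xrightarrow{\ \pi\ }C^*X$$

*inducing the same map in cohomology.*

Over prime fields, the corresponding $E_2$-formality theorem is due to Horel [Ho24], who also points to related results of Devalapurkar and of Bayındır and Moulinos. The appendix proves the form we need.

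## 2. Clifford products on Tor

**Definition 2.1.** Let $R$ be an even ring and $V$ a free $R$-module on elements $u_i$ of positive odd degree. Take $r_i\in R$ of degree $|u_i|+1$, and a quadratic form

$$q\Big(\sum c_iu_i\Big)=\sum_{i\le j}q_{ij}c_ic_j,\qquad |q_{ij}|=|u_i|+|u_j|.$$

Let $\mathrm{Cl}(R;r,q)$ be the Clifford algebra of $q$, with the $R$-linear differential $du_i=r_i$.

This algebra is free over $R$ on the increasing monomials in the $u_i$. A linear form $\phi$ on $V$ extends to an odd derivation $\iota_\phi$, called a *contraction*. Contractions anticommute and square to zero. If $\iota_i$ corresponds to the $i$-th coordinate, then $d=\sum r_i\iota_i$. Thus the increasing monomials identify the underlying complex with the Koszul complex, and grade it by *length*.

The following is a form of the classical deformation of Clifford products [Bou59, §9].

**Lemma 2.2.** *Let $q'=q+\sum_\nu c_\nu\phi_\nu\psi_\nu$, with $c_\nu\in R$ and $\phi_\nu,\psi_\nu$ homogeneous linear forms. Assume that on any finite set of the $u_i$, only finitely many pairs $(\phi_\nu,\psi_\nu)$ have both members nonzero. Then $\mathrm{Cl}(R;r,q)$ has a product $\star$ making it an $R$-DGA isomorphic to $\mathrm{Cl}(R;r,q')$, by a map which is the identity modulo shorter monomials. The difference $x\star y-xy$ is a finite sum of terms*

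$$\pm\, c_{\nu_1}\cdots c_{\nu_m}\,(\iota_{\phi_{\nu_1}}\cdots\iota_{\phi_{\nu_m}}x)\,(\iota_{\psi_{\nu_1}}\cdots\iota_{\psi_{\nu_m}}y),\qquad m\ge1.$$

*Proof.* For a single term $c\phi\psi$, write $x^\phi=(-1)^{|x|+1}\iota_\phi x$ and put $x\star y=xy+c\,x^\phi\iota_\psi y$. Both $(x\star y)\star z$ and $x\star(y\star z)$ expand to

$$xyz+c\big(x^\phi(\iota_\psi y)z+xy^\phi\iota_\psi z+(-1)^{|y|}x^\phi y\,\iota_\psi z\big)+c^2x^\phi(\iota_\psi y)^\phi\iota_\psi z.$$

Contractions are derivations of $\star$, and $v\star v=q'(v)$ for $v\in V$. The universal property therefore gives an algebra map from $\mathrm{Cl}(R;r,q')$ commuting with all contractions. It is the identity modulo shorter monomials, hence bijective.

Now iterate. On the subalgebra generated by finitely many $u_i$, only finitely many steps have any effect. ∎

**Definition 2.3.** A *lift of $\theta$* on a polynomial Sq-ring is a symmetric $k_0$-bilinear biderivation $\Gamma$ of degree $-2$ such that $\Gamma(f,f)$ reduces to $\theta f$ for homogeneous $f$. The formula in the introduction gives one.

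A span $R\xleftarrow{\rho}A\to C$ of Sq-rings is *admissible* if $R$ and $A$ are polynomial and $C=A[z]/I$, where $z$ is a list of variables and $I$ is generated by a regular sequence $(r_i)$. A *presentation* consists of such data and an extension of $\theta$ to $A[z]$ making $A[z]\to C$ an Sq-map. An extension exists because $\theta$ can be prescribed freely on $z$. Then $\rho$ extends to an Sq-map $A[z]\to R[z]$. Put

$$\bar R=R[z]/(\rho I)=R\otimes_AC.$$

Fix a lift $\Gamma$ on $R[z]$. For homogeneous $r\in I$, there is an $\hat r\in I$ reducing to $\theta r$. It is unique modulo $2I$, since $C$ is torsion-free. Dividing by $2$ in $R[z]$, we obtain a well-defined element

$$\kappa(r)=\tfrac12\big(\Gamma(\rho r,\rho r)-\rho\hat r\big)\in\bar R.$$

A *model* of the span is any $\mathrm{Cl}(R[z];\rho r,q)$ such that, in $\bar R$,

$$q_{ii}=\kappa(r_i),\qquad q_{ij}=\Gamma(\rho r_i,\rho r_j)\quad(i<j).$$

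For any model $\mathrm{Cl}$, the cohomology $H^*(k\otimes\mathrm{Cl})$ is a $k\otimes\bar R$-algebra. Its underlying module is $\operatorname{Tor}_A(k\otimes R,C)$, because the Koszul complex over $A[z]$ is an $A$-free resolution of $C$.

**Lemma 2.4.** *For homogeneous $r=\sum c_ir_i$, we have $\kappa(r)=q\big(\sum\rho(c_i)u_i\big)$ in $\bar R$. Likewise, the polarization of $q$ computes $\Gamma(\rho r,\rho r')$ in $\bar R$ for $r,r'\in I$.*

*Proof.* Suppress $\rho$. The Leibniz rule gives $\Gamma(cr,c'r')=cc'\Gamma(r,r')$ in $\bar R$, and clearly $\kappa(r+r')=\kappa(r)+\kappa(r')+\Gamma(r,r')$. If $\hat c$ lifts $\theta c$, we may take $\widehat{cr}=c^2\hat r+r^2\hat c$. Then in $\bar R$,

$$\kappa(cr)=c^2\kappa(r)+cr\,\Gamma(c,r)+r^2\cdot\tfrac12\big(\Gamma(c,c)-\hat c\big)=c^2\kappa(r).\qquad∎$$

**Proposition 2.5.** *Let $\varphi$ be a map of admissible spans, and choose any models $\mathrm{Cl}$ of its source and $\mathrm{Cl}'$ of its target. There is a map of $k\otimes\bar R$-algebras*

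$$\Phi\colon H^*(k\otimes\mathrm{Cl})\to H^*(k\otimes\mathrm{Cl}')$$

*which differs from the usual map on $\operatorname{Tor}$ by terms lowering length. In particular, $\Phi$ is an isomorphism whenever the usual map is.*

*Proof.* First suppose $\varphi$ extends to an Sq-map $A[z]\to A'[z']$ covering $C\to C'$. Write $\varphi r_i=\sum_jc_{ij}r'_j$, and let $q''$ be the pullback of $q'$ under $u_i\mapsto\sum_j\rho'(c_{ij})u'_j$.

For polynomial generators $y_a$ of $R[z]$, set

$$n_{ab}=\Gamma'(\varphi y_a,\varphi y_b)-\varphi\Gamma(y_a,y_b).$$

This matrix is symmetric, and its diagonal entries are divisible by $2$ because $\varphi$ is an Sq-map. The chain rule gives

$$\Gamma'(\varphi f,\varphi g)-\varphi\Gamma(f,g)=\sum_{a,b}n_{ab}\,\varphi(\partial_af)\,\varphi(\partial_bg).$$

Let $\delta_a$ be the linear form $u_i\mapsto\partial_a(\rho r_i)$, and let $u_i^*$ be the coordinate forms. We may take $\widehat{\varphi r_i}=\varphi\hat r_i$. After extending scalars along $\varphi$, Lemma 2.4 yields

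$$q''=q+\sum_a\tfrac12n_{aa}\,\delta_a^2+\sum_{a<b}n_{ab}\,\delta_a\delta_b+\sum_{i\le j}e_{ij}\,u_i^*u_j^*,\qquad e_{ij}\in(\rho'I').$$

Define the cochain map $\Phi$ as the composite

$$\mathrm{Cl}\to\mathrm{Cl}(R'[z'];\varphi\rho r,\varphi q)\cong\mathrm{Cl}(R'[z'];\varphi\rho r,q'')\to\mathrm{Cl}'.$$

The outer arrows are DGA maps, and the middle one comes from Lemma 2.2. The length-preserving part of $\Phi$ is the usual map of Koszul complexes.

Let $x$ and $y$ be cocycles of $k\otimes\mathrm{Cl}$. By Lemma 2.2, $\Phi(x)\Phi(y)-\Phi(xy)$ is a sum of terms $\pm c\,\Phi(x'y')$. Here $x'$ and $y'$ are iterated contractions of $x$ and $y$, and hence cocycles. There are two cases.

- If $c$ has a factor $e_{ij}$, then $c$ is a coboundary in $\mathrm{Cl}'$.
- Otherwise, $x'$ involves some $\iota_{\delta_a}$. Letting $\partial_a$ act on the coefficients of increasing monomials, we have $\iota_{\delta_a}=\partial_ad-d\partial_a$. So $x'$ is a coboundary.

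Every such term is therefore a coboundary, and $\Phi$ is multiplicative in cohomology.

In general, adjoin a copy of the variables $z$ to the target presentation as in Notation 1.1, defining $\theta$ on them through $\varphi$. Both given presentations map to the enlarged one. The map from the target presentation induces the identity on $\operatorname{Tor}$, so its $\Phi$ is invertible. Compose with the inverse. ∎

Taking $\varphi=\mathrm{id}$ shows that, up to isomorphism, the algebra $H^*(k\otimes\mathrm{Cl})$ does not depend on the model. We denote it by $\widetilde{\operatorname{Tor}}_A(R,C;k)$. If $2$ is a unit of $k_0$, we may take $\Gamma=0$ and $q=0$, so it is the ordinary Tor algebra.

**Example 2.6.** Two Sq-maps $\rho',\rho''\colon A\to R$ of polynomial rings define an admissible span $R\leftarrow A\otimes A\to A$. Its relations are $x_i\otimes1-1\otimes x_i$, and their images under $\theta$ lift to $\hat x_i\otimes1-1\otimes\hat x_i$. So the algebra $\mathrm{Cl}(\rho',\rho'')$ of (0.2) is a model.

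In cochains, the Clifford relations will hold only up to a system of higher homotopies. We now show that these do not affect the cohomology ring.

Keep the notation of Definition 2.1. Let $\alpha$ range over the nonzero, finitely supported multi-indices, and let $e_i$ be the unit multi-indices. Suppose given elements $w_\alpha\in R$ of degree $2+\sum\alpha_i(|u_i|-1)$, with $w_{e_i}=r_i$ and $w_{e_i+e_j}=q_{ij}$. Let $\Omega_w$ be the free associative $R$-algebra on elements $u_\alpha$ of degree $|w_\alpha|-1$, with

$$du_\alpha=w_\alpha-\sum_{\beta+\gamma=\alpha}u_\beta u_\gamma.$$

In terms of central formal variables $\xi_i$ and the series $\mathbf u=\sum u_\alpha\xi^\alpha$ and $\mathbf w=\sum w_\alpha\xi^\alpha$, this reads $d\mathbf u+\mathbf u^2=\mathbf w$. It follows that $d^2=0$.

**Proposition 2.7.** *The $R$-linear map $j\colon\mathrm{Cl}(R;r,q)\to\Omega_w$ sending an increasing monomial in the $u_i$ to the same word in the $u_{e_i}$ is a quasi-isomorphism. It induces an isomorphism of rings $H^*(k\otimes\mathrm{Cl})\cong H^*(k\otimes\Omega_w)$.*

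*Proof.* Clearly $j$ is a cochain map. Filter $\Omega_w$ by giving $u_\alpha$ weight $\sum\alpha_i$. The associated graded complex is $R$ tensored with the multigraded dual of the bar complex of $k_0[\xi]$. Its cohomology is $R\otimes\operatorname{Ext}_{k_0[\xi]}(k_0,k_0)$, the exterior algebra on the $u_{e_i}$. So $j$ and $k\otimes j$ are quasi-isomorphisms.

Write the part of $\mathbf w$ of order at least $3$ as $\sum\xi_i\mathbf v_i$, with each $\mathbf v_i$ of order at least $2$. Let $L_i$ be left multiplication by $u_i$ on $\mathrm{Cl}$, and put

$$\mathbf L=\sum\xi_iL_i+\sum\mathbf v_i\iota_i.$$

We have $dL_i+L_id=r_i$ and $\iota_iL_l+L_l\iota_i=\delta_{il}$. Together with the Clifford relations, these give $d\mathbf L+\mathbf Ld+\mathbf L^2=\mathbf w$. Hence $\mathbf u\mapsto\mathbf L$ makes $\mathrm{Cl}$ a DG module over $\Omega_w$, on which $u_{e_i}$ acts as $L_i$.

The cochain map $p(\omega)=\omega\cdot1$ satisfies $pj=\mathrm{id}$ and $p\big(j(x)j(y)\big)=xy$. The first identity shows that $p$ inverts $j$ in cohomology. The second then shows that $j$ is multiplicative there. ∎

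The operator $d+\mathbf L$ is a Koszul matrix factorization of $\mathbf w$. The connection between these and Clifford algebras is familiar from [BEH87, Dy11].

## 3. A secondary bracket

Fix $X$, $R$, $M$, $f$, and $\pi$ as in Proposition 1.7. Let $\mathsf b\in\mathscr H(2)_1$ be the symmetric cycle with $\mathsf b(a,a')=a\circ a'+a'\circ a$ on even elements. It represents the Gerstenhaber bracket. In $\mathscr X(2)$ it is the boundary of $\smile_2$, whose sign we normalize accordingly.

**Lemma 3.1.** *There is a lift $\Gamma$ of $\theta$ on $R$ such that*

$$\Gamma(fa,fa')=f(c)+[\pi a\smile_2\pi a'-\pi c]$$

*whenever $a,a'\in M$ are cocycles of positive even degree and $dc=\mathsf b(a,a')$.*

*Proof.* The ideal $N=\ker f$ is acyclic and contains the values of all positive-degree operations of $\mathscr H$. Let $\sigma\in\mathscr H(n)_1$ be a cycle, and let $a\in(M^{>0})^{\otimes n}$ be a cocycle. Choose $\tau\in\mathscr X(n)_2$ with $\partial\tau=\sigma$ and $c\in N$ with $dc=\sigma(a)$, and put

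$$\{\sigma\}(a)=[\tau(\pi a)-\pi c]\in R.$$

By the acyclicity of $\mathscr X(n)$ and $N$, this is independent of $\tau$ and $c$. If $a=db$, the choice $c=-\sigma(b)$ turns the representative into $d\big(\tau(\pi b)\big)$, so the class vanishes. If $\sigma$ bounds in $\mathscr H(n)$, we may choose $\tau\in\mathscr H(n)$ and $c=\tau(a)$, and the class again vanishes.

Thus $\{\sigma\}$ is a multilinear operation on $R^{>0}$, depending linearly and equivariantly on $[\sigma]\in H_1\mathscr H(n)$. Since $N$ is an ideal, the construction also respects composition of $\sigma$ with the product, on either side.

Set $\Gamma=\{\mathsf b\}$ and $\Gamma(1,-)=\Gamma(-,1)=0$. The bracket is symmetric and satisfies the Leibniz rule in $H_1\mathscr H(3)$, so $\Gamma$ is a symmetric biderivation.

For an even cocycle $a$, the element $a\circ a$ is a cocycle of $N$, say $dc'$ with $c'\in N$. Taking $c=2c'$ shows that $\Gamma(fa,fa)$ reduces to the class of $\pi a\smile_2\pi a$, which is $\theta(fa)$.

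The displayed formula holds by definition when $c\in N$. Its right side is unchanged when a cocycle is added to $c$, because $H^*f=H^*\pi$. ∎

Let $J$ be the augmentation ideal of an HGA, and fix positive even integers $n_i$. A *Maurer–Cartan system* in $J$ is a family of elements $a_\alpha$ of degree $2+\sum\alpha_i(n_i-2)$ with

$$da_\alpha=\sum_{\beta+\gamma=\alpha}a_\beta\circ a_\gamma.$$

Equivalently, $\mathbf a=\sum[a_\alpha]\xi^\alpha$ satisfies $d\mathbf a+\mathbf a*\mathbf a=0$ in the bar construction.

**Lemma 3.2.**

1. *If $H^{\mathrm{odd}}J=0$, any cocycles $a_{e_i}$ of degrees $n_i$ extend to a Maurer–Cartan system.*
2. *Maurer–Cartan systems lift along surjective HGA quasi-isomorphisms.*

*Proof.* Suppose $\mathbf a$ has been constructed below order $m$, so that $\mathbf c=d\mathbf a+\mathbf a*\mathbf a$ has order at least $m$. Then $d\mathbf c=\mathbf c*\mathbf a-\mathbf a*\mathbf c$ has order greater than $m$. So for $\alpha$ of order $m$, the required value of $da_\alpha$ is a cocycle. Its degree is odd, which proves (1).

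For (2), choose any lift of the given $a_\alpha$. The error in its differential is a cocycle of the acyclic kernel, so it can be corrected within that kernel. ∎

## 4. The cohomology of a pullback

**Theorem 4.1.** *Let $X\to B\leftarrow Z$ be maps of even spaces inducing an admissible span in cohomology, and let $Y$ be their homotopy pullback. Then*

$$H^*(Y;k)\cong\widetilde{\operatorname{Tor}}_{H^*B}(H^*X,H^*Z;k)$$

*as graded algebras over $k\otimes H^*X\otimes H^*Z$.*

*Proof.* **Step 1: Reduction to a surjection.** Write $H^*Z=H^*B[z]/(r_i)$. Represent the classes $z$ by a map from $Z$ to a product $Q$ of the spaces of Theorem 1.3, so that $H^*Q=k_0[z,s]$ for further variables $s$.

The diagram $X\times Q\to B\times Q\leftarrow Z$ has the same homotopy pullback. By Notation 1.1, the surjection $H^*(B\times Q)\to H^*Z$ has kernel generated by a regular sequence. The map from the old cohomology span to the new one is an isomorphism on $\operatorname{Tor}$, by flat base change.

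By Proposition 2.5, we may therefore assume that $H^*Z=H^*B/I$, with $I$ generated by a regular sequence $(r_i)$. We may also assume that $Z\subseteq B$, that $X\to B$ is a fibration, and that $Y\subseteq X$ is the preimage of $Z$. The space $Y$ is path-connected, and its $k_0$-homology has finite type. Choose the basepoint in $Y$. Write $R=H^*X$ and $\rho\colon H^*B\to R$.

**Step 2: Two multiplicative maps.** The cohomology $H^*(B,Z)=I$ is even. By Lemma 3.2, there is a Maurer–Cartan system $(a_\alpha)$ in $C^*(B,Z)$ with $a_{e_i}$ representing $r_i$.

Take $R\xleftarrow{f}M\xrightarrow{\pi}C^*X$ from Proposition 1.7, and let $J=\pi^{-1}C^*(X,Y)$. Then $J\to C^*(X,Y)$ is a surjective quasi-isomorphism. So the image of $(a_\alpha)$ lifts to a system $(m_\alpha)$ in $J$. Put $w_\alpha=f(m_\alpha)$; in particular, $w_{e_i}=\rho r_i$.

In the DGA $\mathbf B(R,k_0\oplus J,k_0)=R\otimes\mathbf B(k_0\oplus J)$, we have

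$$d[m_\alpha]=w_\alpha-\sum_{\beta+\gamma=\alpha}[m_\beta]*[m_\gamma].$$

Sending $u_\alpha$ to $[m_\alpha]$ and using Theorem 1.6, we obtain multiplicative cochain maps

$$\Omega_w\to\mathbf B(R,k_0\oplus J,k_0)\to\mathbf B(R,M,C^*Y)\leftarrow C^*Y.$$

The last arrow is a quasi-isomorphism because $f$ is one. Call the composite of the first two $\Psi$.

**Step 3: $\Psi$ is a quasi-isomorphism.** Let $\Lambda$ be the exterior coalgebra on the $u_i$. The $[m_{e_i}]$ are primitive cocycles, so

$$u_{i_1}\cdots u_{i_l}\longmapsto[m_{e_{i_1}}]*\cdots*[m_{e_{i_l}}]\qquad(i_1<\dots<i_l)$$

is a map of DG coalgebras. It corresponds to a twisting cochain $\Lambda\to J$, of the kind used by Gugenheim and May [GM74]. The $a_{e_i}$ likewise give a twisting cochain $\Lambda\to C^*(B,Z)$, and the two have the same image in $C^*X$. Denote these and their images by $t$.

Restriction and the counit define a map $C^*B\otimes_t\Lambda\to C^*Z$. Filtering by length gives the Koszul complex of $(r_i)$ as the $E_1$ page, so this map is a semifree resolution over $C^*B$. The Eilenberg–Moore theorem ([GM74, Thm. 3.3], [Ca25, Appendix A]) then says that $C^*X\otimes_t\Lambda\to C^*Y$ is a quasi-isomorphism.

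In the commutative diagram

$$\begin{array}{ccccc}
C^*X\otimes_t\Lambda&\longleftarrow&M\otimes_t\Lambda&\longrightarrow&R\otimes_t\Lambda\\
\downarrow&&\downarrow&&\downarrow\\
C^*Y&\longleftarrow&\mathbf B(M,M,C^*Y)&\longrightarrow&\mathbf B(R,M,C^*Y),
\end{array}$$

the horizontal arrows are quasi-isomorphisms. Hence so is the right vertical arrow.

Since $\mathbf BR$ carries the shuffle product, $t\colon\Lambda\to R$ vanishes in lengths greater than $1$. Thus $R\otimes_t\Lambda$ is the Koszul complex, and the right vertical arrow is $\Psi j$. By Proposition 2.7, $\Psi$ is a quasi-isomorphism.

**Step 4: The quadratic form.** We have $dm_{e_i+e_j}=\mathsf b(m_{e_i},m_{e_j})$ for $i\ne j$, and $d(2m_{2e_i})=\mathsf b(m_{e_i},m_{e_i})$. Lemma 3.1 gives

$$\begin{aligned}
\Gamma(\rho r_i,\rho r_j)&=w_{e_i+e_j}+\rho\,[a_{e_i}\smile_2a_{e_j}-a_{e_i+e_j}],\\
\Gamma(\rho r_i,\rho r_i)&=2w_{2e_i}+\rho\,[a_{e_i}\smile_2a_{e_i}-2a_{2e_i}].
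\end{aligned}$$

Both bracketed classes lie in $H^*(B,Z)=I$. The second reduces to $\theta r_i$, so it may serve as $\hat r_i$. Hence $q_{ij}=w_{e_i+e_j}$ defines a model $\mathrm{Cl}$ in the sense of Definition 2.3.

**Step 5: Coefficients.** All our complexes are torsion-free over $k_0$, so the quasi-isomorphisms survive tensoring with $k$. Since $Y$ has finite type, $k\otimes C^*Y\to C^*(Y;k)$ is also a quasi-isomorphism. Proposition 2.7 and Steps 2 and 3 give ring isomorphisms

$$H^*(k\otimes\mathrm{Cl})\cong H^*(k\otimes\Omega_w)\cong H^*(Y;k).$$

For a cocycle $m\in M^{>0}$, we have $d[m]=f(m)[\,]-[\,]\pi(m)|_Y$, so the composite is $R$-linear. It is then $H^*Z$-linear, because $H^*B\to H^*Z$ is surjective. ∎

*Proof of Theorem 0.3.* The Borel construction $EU\times_UG$ is the homotopy pullback of $BU\to BG\times BG\leftarrow BG$. Apply Theorem 4.1 and Example 2.6. ∎

## 5. Polynomial substitution

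A connected Lie group has the same classifying space, up to homotopy, as a maximal compact subgroup, and only the two maps $BU\to BG$ will matter. So let $G$ be compact and connected, with no restriction on its torsion. We use the model $BT=EG/T$, on which $W$ acts over $BG$. All *spaces over $BG$* in this section are even and contain a point lying over the basepoint.

**Definition 5.1.** For a space $X$ over $BG$, let $X_T=X\times_{BG}BT$, and set

$$S(X)=\operatorname{Sym}_{H^*X}(H^*X_T)\big/\big(\langle1\rangle-1\big),$$

where $\langle e\rangle$ is the generator corresponding to $e\in H^*X_T$. Put $S_T=S(BT)$ and $S_G=S_T^W$.

By Leray–Hirsch, $H^*X_T$ has an $H^*X$-basis of $|W|$ elements, one of which is $1$. So $S(X)$ is a polynomial ring over $H^*X$ on the other $|W|-1$. It is functorial, and a map $X'\to X$ over $BG$ gives

$$S(X')=H^*X'\otimes_{H^*X}S(X).$$

We have $(H^*X_T)^W=H^*X$, because this holds rationally and $H^*X$ is a direct summand. It follows that $S(X_T)^W=S(X)$. The $W$-map $X_T\to BT$ therefore induces a natural map

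$$\rho_X\colon S_G\to S(X).$$

For $X=BT$, restriction to the diagonal of $BT\times_{BG}BT$ shows that this is the inclusion.

**Lemma 5.2.** *The ring $S_G$ is polynomial, and $S_T$ is free of rank $|W|$ over it. For every $X$, the map $S(X)\otimes_{S_G}S_T\to S(X_T)$ is an isomorphism.*

*Proof.* Let $*$ be the basepoint of $BG$. Using the augmentation of $S(*)$, form the composite

$$S_T\to S(*_T)=H^*(G/T)\otimes S(*)\to H^*(G/T).$$

For $e\in H^*(BT\times_{BG}BT)$, it sends $\langle e\rangle$ to the restriction of $e$ to a fiber of the second projection. So it is surjective.

Choose homogeneous $e_v\in S_T$, including $1$, that map to a basis. The module $S(X_T)$ is free over $S(X)$, and its reduction modulo $S(X)^+$ is $H^*(G/T)$. By the graded Nakayama lemma, the images of the $e_v$ form a basis, for every $X$.

Take $X=BT$, and let $p_1,p_2$ be the projections of $X_T$. For $s\in S_T$, there is a unique expression

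$$p_2^*s=\sum_vp_1^*(s_v)\,p_2^*(e_v).$$

Letting $W$ act on the first factor, we see from uniqueness that $s_v\in S_G$. Restricting to the diagonal gives $s=\sum s_ve_v$. The $e_v$ are independent over $S_G$, since their images are independent over $S(BT)$ and $\rho_{BT}$ is injective.

Thus the $e_v$ form a basis of $S_T$, and the map in the statement takes a basis to a basis. Lemma 1.4 shows that $S_G$ is polynomial. ∎

*Proof of Theorem 0.5.* The Borel construction is the homotopy pullback of $BH\to BT\leftarrow(BK)_T$. Choose an $H^*BK$-algebra retraction $S(BK)\to H^*BK$. Base change of Lemma 5.2 along it gives

$$H_K^*(G/T)=H^*BK\otimes_{S_G}S_T.$$

This is the quotient of the polynomial $H^*BT$-algebra $H^*BK\otimes S_T$ by the elements $x_i\otimes1-1\otimes x_i$, where the $x_i$ are polynomial generators of $S_G$. Their Koszul complex computes $\operatorname{Tor}_{S_G}(H^*BK,S_T)$. As $S_T$ is free over $S_G$, the sequence is regular. So the span is admissible, and Theorem 4.1 applies. If $2$ is a unit of $k$, we may adjoin $\frac12$ to $k_0$. ∎

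We next define $\theta$. Fix once and for all variables $z$ with $S_T=H^*BT[z]$. Then $S(X_T)=H^*X_T[z]$. Let $\theta_0$ be the operation on this ring that extends the Steenrod square on $H^*X_T$ and annihilates the variables $z$. There is also a tautological $S(X)$-linear retraction

$$\lambda\colon S(X_T)=H^*X_T\otimes_{H^*X}S(X)\to S(X),\qquad e\otimes s\mapsto\langle e\rangle s.$$

**Lemma 5.3.** *The formula $\theta=\lambda\theta_0|_{S(X)}$ makes $S(X)$ an Sq-ring, naturally in $X$, and extends the Steenrod square on $H^*X$. For $X=BT$ it restricts to $S_G$, and every $\rho_X$ is an Sq-map.*

*Proof.* The first sentence holds because $\theta_0$ and $\lambda$ are natural, $\lambda$ is $S(X)$-linear, and $\lambda(1)=1$.

By Lemma 5.2, $S(BT\times_{BG}BT)=S_T\otimes_{S_G}S_T$. For $s\in S_G$, naturality gives $\theta s\otimes1=1\otimes\theta s$. Since $S_T/2$ has an $S_G/2$-basis containing $1$, it follows that $\theta s\in S_G/2$.

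Finally, $\rho_X$ commutes with $\theta$ because $S_T\to S(X_T)$ does and $S(X)/2\to S(X_T)/2$ is injective. ∎

We do not claim that $S_G$ is the cohomology of a space. Instead we compare it with a larger ring which is.

**Lemma 5.4.** *There is a fibration $F\to P\to BG$ such that $F$ and $P$ are polynomial and $F$ has only even homotopy groups. Moreover, $S(P)$ is projective over $S_G$, and for every $X$ over $BG$,*

$$S(X)\otimes_{S_G}S(P)\cong S(X\times_{BG}P).$$

*Proof.* Choose a map $\phi\colon G/T\to Q$ which is surjective in cohomology, where $Q$ is a finite product of spaces $Q_m$ with $m>0$. Let $F$ be the component of $\phi$ in $\operatorname{Map}(G/T,Q)$. Since $G/T$ has only even cells, the function spectrum from $(G/T)_+$ to $MU\otimes k_0$ is a finite sum of even shifts of $MU\otimes k_0$. So $F$ is weakly equivalent to a finite product of spaces $Q_m$.

The connected group $G$ acts on $F$. Put $P=EG\times_GF$. Evaluation defines a map

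$$P_T=EG\times_G(F\times G/T)\to Q$$

which restricts to $\phi$ on a fiber of $P_T\to P$. By Leray–Hirsch, $H^*P_T$ is free of finite rank over $H^*P$. On the other hand, $P_T$ is an $F$-bundle over $BT$, so it is polynomial. Hence $P$ is even, and it is polynomial by Lemma 1.4.

The module $S(P_T)=H^*P_T\otimes_{H^*BT}S_T$ is free over $S_T$, hence over $S_G$. Its summand $S(P)$ is therefore projective.

The natural map in the statement is thus a map of projective graded $S(X)$-modules. Modulo $S(X)^+$, it becomes a map $k_0\otimes_{S_G}S(P)\to H^*F$, which by naturality does not depend on $X$. It is an isomorphism for $X=BT$, by Lemma 5.2. The graded Nakayama lemma now gives the result for all $X$. ∎

*Proof of Theorem 0.4.* Let $\phi',\phi''\colon BU\to BG$ be the two maps, and $S',S''$ the corresponding values of $S$. Put $R=S'\otimes_{H^*BU}S''$ and $Y=EU\times_UG$.

The obstructions to lifting $\phi'$ to $P$ lie in the odd cohomology of $BU$, so a lift exists. Let $X=BU\times_{BG}P$ be the pullback along $\phi''$. This is a polynomial space with two maps to $P$, given by the lift of $\phi'$ and by the projection. Their homotopy equalizer is equivalent to that of $\phi'$ and $\phi''$, which is $Y$.

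View $X$ as a space over $BG$ through $\phi''$, and set

$$R_X=S'\otimes_{H^*BU}S(X)=R\otimes_{S_G}S(P).$$

The second equality is Lemma 5.4, with $S_G$ acting on $R$ through $\rho''$. The lift of $\phi'$ gives a map $S(P)\to S'$, and the projection gives $S(P)\to S(X)$. We obtain maps of parallel pairs of polynomial Sq-rings

$$(H^*P\rightrightarrows H^*X)\longrightarrow\big(S(P)\rightrightarrows R_X\big)\longleftarrow(S_G\rightrightarrows R).$$

By Example 2.6 and Proposition 2.5, these induce ring maps $\mathcal T_1\to\mathcal T_2\leftarrow\mathcal T_3$ between the corresponding algebras $\widetilde{\operatorname{Tor}}$. Theorem 4.1 identifies $\mathcal T_1$ with $H^*(Y;k)$.

The map $\mathcal T_3\to\mathcal T_2$ is an isomorphism, because two flat base changes give

$$\begin{aligned}
\operatorname{Tor}_{S_G\otimes S_G}(k\otimes R,S_G)&\cong\operatorname{Tor}_{S(P)\otimes S_G}\big(k\otimes R,S(P)\big)\\
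&\cong\operatorname{Tor}_{S(P)\otimes S(P)}\big(k\otimes R_X,S(P)\big).
\end{aligned}$$

Now write $S(P)=H^*P[\zeta]$, and let $\zeta',\zeta''$ be the two images of these variables. Then $S'=H^*BU[\zeta']$ and $R_X=H^*X[\zeta',\zeta'']$. The middle Koszul complex arises from the left one by adjoining $\zeta'$, $\zeta''$, and exterior generators with differentials $\zeta'-\zeta''$. Hence the $S'$-algebra map

$$S'\otimes_{H^*BU}\mathcal T_1\to\mathcal T_2$$

is an isomorphism on the associated graded of the length filtration, and so is an isomorphism.

We have shown that $H^*\big(k\otimes\mathrm{Cl}(\rho',\rho'')\big)\cong H^*(Y;k)[z']$ as algebras over $k\otimes S'$. The central cocycles $z'$ act as a regular sequence on both the complex and its cohomology. Dividing by them one at a time, the long exact sequences give the theorem. ∎

## 6. The remaining hypothesis

*Proof of Theorem 0.6.* Take $k_0=\mathbb Z_{(p)}$, and let $T_K$ be a maximal torus of $K$. Suppose $H^*BK$ vanishes in odd degrees below $2j$. In the Serre spectral sequence of $K/T_K\to BT_K\to BK$, no differential then hits the base in degrees at most $2j$. So $H^{\le2j}BK$ injects into $H^*BT_K$ and is torsion-free.

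Since $p$ is a torsion prime, this cannot happen for all $j$. Let $2j+1$ be the first odd degree in which $H^*BK$ is nonzero. That group is torsion, as the rational cohomology is even.

Embed $K$ in $\mathrm{SU}(n)$, and let $Y=K\backslash\mathrm{SU}(n+m)/\mathrm{SU}(m)$ with $m>j$. The fiber of $Y\to BK$ is a $2m$-connected Stiefel manifold. So $H^*Y$ is even and torsion-free through degree $2j$, and has nonzero torsion in degree $2j+1$.

Suppose a Koszul complex $\mathcal K$ has this cohomology. Then $\mathcal L=\mathcal K/p$ has no odd cohomology below degree $2j$. Only finitely many exterior generators matter in this range, so we discard the others. Write $H_i$ for the part of the cohomology of length $i$. We use a graded form of the usual rigidity of Koszul homology:

> If $H_1\mathcal L$ vanishes through total degree $2j$, then so does $H_i\mathcal L$ for every $i\ge1$.

To prove this, induct on the number of exterior generators. Let $\mathcal L'$ omit the last one, $u$, and put $r=du$. The exact sequence

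$$H_1\mathcal L'\xrightarrow{\ r\ }H_1\mathcal L'\to H_1\mathcal L$$

shows that $H_1\mathcal L'$ vanishes through degree $2j$, since $|r|>0$. By induction, so does every $H_i\mathcal L'$ with $i\ge1$. For $i\ge2$, the exact sequence $H_i\mathcal L'\to H_i\mathcal L\to(H_{i-1}\mathcal L')u$ completes the step.

As $H_1\mathcal L$ lies in odd degrees, the hypothesis holds, and $H^{2j}\mathcal L$ has length $0$. All its classes therefore lift to cocycles of $\mathcal K$. The Bockstein sequence shows that $H^{2j+1}\mathcal K$ is torsion-free, a contradiction. ∎

One might instead hope to keep (0.1) as it stands, allowing $H^*BK$ not to be polynomial. This fails even over a field of odd characteristic. The argument adapts ideas of Avramov and Golod [AG71] and Benson and Carlson [BC94].

**Proposition 6.1.** *Let $p\ge5$ be prime and embed $K=\mathrm{PU}(p)$ in any $G=\mathrm{SU}(n+1)$. For $H=1$ and $k=\mathbb F_p$, the two sides of (0.1) are not isomorphic as graded rings.*

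*Proof.* Let $C=H^*(BK;k)$, and let $\mathcal K=C\otimes\Lambda[u_1,\dots,u_n]$ be the Koszul complex computing the right side. If its cohomology were that of the closed orientable manifold $K\backslash G$, it would satisfy Poincaré duality, with a bihomogeneous top class. Pairing against that class would give a $C$-linear quasi-isomorphism from $\mathcal K$ to a shift of its graded dual $\mathcal K^\vee$.

Now $\operatorname{Ext}_C(k,\mathcal K^\vee)=(k\otimes_C\mathcal K)^\vee$ has dimension $2^n$, whereas $\operatorname{Ext}_C(k,\mathcal K)=\operatorname{Ext}_C(k,C)\otimes\Lambda[u_1,\dots,u_n]$. So $\operatorname{Ext}_C(k,C)$ is one-dimensional. The local cohomology of $C$ is then concentrated in one degree. Thus $C$ is Cohen–Macaulay, and in particular equidimensional.

By Quillen [Qu71], the components of its spectrum correspond to the conjugacy classes of maximal elementary abelian $p$-subgroups, with dimensions equal to their ranks. In $\mathrm{PU}(p)$, a cyclic permutation matrix and $\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$, for $\omega=e^{2\pi i/p}$, generate a self-centralizing such subgroup of rank $2$. The maximal torus contains one of rank $p-1>2$. This contradicts equidimensionality. ∎

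## 7. Examples

We index odd generators by degree. For a circle, $H^*BS^1=\mathbb Z[s]$, and we take $\hat s=s$. In $H^*B\mathrm{SU}(n)$ we may take $\hat c_2=c_3$.

**Example 7.1.** The correction can be nontrivial for a simply connected homogeneous space. Let $H<\mathrm{SU}(5)$ be the circle with weights $(1,1,1,-1,-2)$. Then

$$du_3=-4s^2,\qquad du_5=-2s^3,\qquad du_7=3s^4,\qquad du_9=2s^5,$$

and (0.2) gives $u_3^2=\frac12(64s^3+2s^3)=33s^3$. The other structure constants are multiples of $s^4$. Thus

$$H^*\big(\mathrm{SU}(5)/H;\mathbb F_2\big)\cong\mathbb F_2[s,u_3]/(s^4,\;u_3^2+s^3)\otimes\Lambda[u_5,u_9].$$

In the ordinary Tor algebra, the unique nonzero class of degree $3$ squares to zero.

**Example 7.2.** Let $H<\mathrm{SU}(4)$ be the circle with weights $(-3,1,1,1)$. Whether (0.1) gives the ring structure over $\mathbb Z$ and $\mathbb F_2$ in this case is left open in the introduction of [Ca23]. The differentials generate the ideal

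$$(6s^2,8s^3,3s^4)=(6s^2,2s^3,s^4).$$

We find $u_3^2=\frac12(144s^3+8s^3)=76s^3$, and the other structure constants are multiples of $s^4$. All lie in this ideal, so $q=0$ also defines a model. Hence (0.1) holds as rings for this space over every $k$.

**Example 7.3.** The same formula detects the classical products at a torsion prime. For $G_2$, write $H^*BT=\mathbb Z[t_1,t_2,t_3]/(c_1)$, where the $c_i$ are the elementary symmetric polynomials. Then [BS55]

$$H^*(G_2/T)=H^*BT[z]/(c_2,\;c_3-2z,\;z^2),\qquad |z|=6.$$

Apply Theorem 0.5 with $K=H=1$. The base ring of the model is $\mathbb Z[z]$, on which $\Gamma=0$ for degree reasons. We have $\theta c_2=c_3$, and its lift must be chosen in the ideal of relations, so we take $c_3-2z$. This gives

$$du_3=0,\qquad du_5=-2z,\qquad du_{11}=z^2,\qquad u_3^2=z,$$

with all other structure constants zero. This algebra computes $H^*(G_2;k)$ for every $k$. Over $\mathbb F_2$ it gives Borel's answer, $\mathbb F_2[u_3]/(u_3^4)\otimes\Lambda[u_5]$.

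## Appendix A. Formality of polynomial homotopy Gerstenhaber algebras

We prove Proposition 1.7 by resolving a polynomial ring using only even generators. The idea of such even $E_2$-cell structures appears in [Lu15].

Let $V$ be a free $k_0$-module with zero differential, graded by degree and by a positive *weight*. Let $F=F(V)$ be the free HGA on $V$, with augmentation ideal $\bar F$.

**Lemma A.1.** *The cohomology of $\mathbf B\mathbf BF$ is $k_0\oplus s^{-2}V$.*

*Proof.* A basis sequence of $\mathscr H$ is uniquely a concatenation of sequences on disjoint sets of letters, each of the form $(i,\sigma_1,i,\dots,i,\sigma_l,i)$ with $l\ge0$. Here the $\sigma_h$ are again basis sequences on disjoint sets of letters. Hence $F$ is, as a graded algebra, the tensor algebra on $V\otimes\mathbf BF$. The generator corresponding to $v\otimes[b_1|\cdots|b_l]$ is, up to sign and suspension, the length-one component of $[v]*[b_1|\cdots|b_l]$.

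It follows that the composite of cochain maps

$$s^{-1}V\otimes\mathbf BF\xrightarrow{\ *\ }\overline{\mathbf BF}\longrightarrow s^{-1}(\bar F/\bar F^2)$$

is an isomorphism. The second map is a quasi-isomorphism, since $F$ is a tensor algebra and bar length is bounded in each weight. So the first map is one too.

By induction on weight, the DGA map from the tensor algebra on $s^{-1}V$ to $\mathbf BF$ is a quasi-isomorphism. Applying $\mathbf B$ once more proves the lemma. ∎

*Proof of Proposition 1.7.* Give each polynomial generator $y_a$ of $R$ weight $1$. The exterior algebra on the $[y_a]$ maps to $\mathbf BR$ by a DGA quasi-isomorphism. So $H^*\mathbf B\mathbf BR$ is free, with a basis of divided-power monomials in classes of degrees $|y_a|-2$. In particular, it lies in nonnegative even degrees.

We construct HGAs $k_0=M_0\subseteq M_1\subseteq\cdots$ and compatible weight-preserving maps $f\colon M_n\to R$ with two properties:

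- Apart from its differential, $M_n$ is free on generators of positive even degree and weight at most $n$.
- The map $f$ is a quasi-isomorphism through weight $n$.

Given $M_{n-1}$, let $E$ be the weight-$n$ part of the cone of $f$. Bar-words of weight $n$ and length at least $2$ involve only letters of smaller weight. Thus $\mathbf Bf$ is a quasi-isomorphism below weight $n$, and its cone in weight $n$ is quasi-isomorphic to $s^{-1}E$. For the same reason, the cone of $\mathbf B\mathbf Bf$ in weight $n$ is quasi-isomorphic to $s^{-2}E$.

The differential of a generator of $M_{n-1}$ has odd degree, so it has no linear term. Filter $\mathbf B\mathbf BM_{n-1}$ by the number of generators in an expression. This filtration is finite in each weight. Its associated graded is $\mathbf B\mathbf BF(V)$, with $V$ in weights less than $n$. By Lemma A.1, $\mathbf B\mathbf BM_{n-1}$ is acyclic in weight $n$.

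Consequently, $H^*(s^{-2}E)$ is the weight-$n$ part of $H^*\mathbf B\mathbf BR$. So $H^*E$ is free and lies in positive even degrees. Represent a basis by pairs $(x,m)$, with $x\in R$ and $m\in M_{n-1}$ a cocycle of degree $|x|+1$. For each pair, freely adjoin a generator $v$ of weight $n$ with $dv=m$ and $f(v)=x$. In weight $n$, this adds only the span of the new generators, and it makes the cone acyclic. This defines $M_n$.

Let $M_\infty=\bigcup M_n$. It is torsion-free, and it is connected because an operation of arity $l$ in $\mathscr H$ lowers degree by at most $l-1$.

Define $\pi\colon M_\infty\to C^*X$ by induction on weight. Send the weight-one generators to cocycles representing their images under $f$. For each later generator $v$, the cocycle $\pi(dv)$ has odd degree, so we can choose $\pi(v)$ to bound it. The ring maps $H^*\pi$ and $H^*f$ agree on generators, hence everywhere.

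To make $\pi$ surjective, let $X'$ be the reduced cylinder on the simplicial set defining $C^*X$. Put $M=M_\infty\times_{C^*X}C^*X'$, using restriction to one end. Projection to $M_\infty$ and restriction to the other end are surjective HGA quasi-isomorphisms, and they supply the required $f$ and $\pi$. ∎

## References

[AG71] L. L. Avramov and E. S. Golod. Homology algebra of the Koszul complex of a local Gorenstein ring. *Math. Notes* 9, 1971.

[Ba68] P. F. Baum. On the cohomology of homogeneous spaces. *Topology* 7:15–38, 1968.

[BC94] D. J. Benson and J. F. Carlson. Projective resolutions and Poincaré duality complexes. *Trans. Amer. Math. Soc.* 342, 1994.

[BF04] C. Berger and B. Fresse. Combinatorial operad actions on cochains. *Math. Proc. Cambridge Philos. Soc.* 137:135–174, 2004.

[Bo61] A. Borel. Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes. *Tôhoku Math. J.* 13, 1961.

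[BS55] R. Bott and H. Samelson. The cohomology ring of $G/T$. *Proc. Nat. Acad. Sci. USA* 41, 1955.

[Bou59] N. Bourbaki. *Algèbre*, Chapitre 9. Hermann, 1959.

[BEH87] R.-O. Buchweitz, D. Eisenbud, and J. Herzog. Cohen–Macaulay modules on quadrics. In *Lecture Notes in Math.* 1273, 1987.

[Ca23] J. D. Carlson. A ring structure on Tor. arXiv:2306.04860, corrected version.

[Ca25] J. D. Carlson, with an appendix joint with M. Franz. The cohomology of biquotients via a product on the two-sided bar construction. *Algebr. Geom. Topol.* 25:5279–5317, 2025. arXiv:2106.02986.

[Car51] H. Cartan. La transgression dans un groupe de Lie et dans un espace fibré principal. In *Colloque de topologie (Bruxelles, 1950)*, 57–71, 1951.

[Du15] H. Duan. Schubert calculus and cohomology of Lie groups. Part II. Compact Lie groups. arXiv:1502.00410.

[DZ07] H. Duan and X. Zhao. Schubert calculus and cohomology of Lie groups. Part I. 1-connected Lie groups. arXiv:0711.2541.

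[Dy11] T. Dyckerhoff. Compact generators in categories of matrix factorizations. *Duke Math. J.* 159, 2011.

[Fr19a] M. Franz. The cohomology rings of homogeneous spaces. arXiv:1907.04777.

[Fr19b] M. Franz. The cohomology rings of smooth toric varieties and quotients of moment-angle complexes. arXiv:1907.04791.

[GM74] V. K. A. M. Gugenheim and J. P. May. *On the theory and applications of differential torsion products*. Mem. Amer. Math. Soc. 142, 1974.

[Ho24] G. Horel. $E_2$-formality via obstruction theory. arXiv:2407.16236.

[Hu83] J. Huebschmann. Habilitationsschrift, Heidelberg, 1983.

[Kac85] V. G. Kac. Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups. *Invent. Math.* 80, 1985.

[KS05] T. Kadeishvili and S. Saneblidze. A cubical model for a fibration. *J. Pure Appl. Algebra* 196, 2005.

[Lu15] J. Lurie. Rotation invariance in algebraic K-theory. Preprint, 2015.

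[MS03] J. E. McClure and J. H. Smith. Multivariable cochain operations and little $n$-cubes. *J. Amer. Math. Soc.* 16:681–704, 2003.

[Mu74] H. J. Munkholm. The Eilenberg–Moore spectral sequence and strongly homotopy multiplicative maps. *J. Pure Appl. Algebra* 5:1–50, 1974.

[Qu71] D. Quillen. The spectrum of an equivariant cohomology ring, I and II. *Ann. of Math.* 94, 1971.

[Wi73] W. S. Wilson. The $\Omega$-spectrum for Brown–Peterson cohomology. Part I. *Comment. Math. Helv.* 48:45–55, 1973.
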